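\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Marik}{Ma\v r\'{\i}k}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{introproposition}{Proposition}
\newtheorem*{introproblem}{Problem}
\title{Regular Borel Extensions of Baire Measures\\ on Products of Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
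\begin{document}
\maketitle

\begin{abstract}
We show in ZFC that every finite Baire measure on a product of metrizable spaces extends to a Borel measure which is inner regular with respect to closed sets. Thus all such products, including $\N^\kappa$ and $\R^\kappa$ for every cardinal $\kappa$, are \Marik{} spaces. This answers a question of Ohta and Tamano. Neither the number nor the weight of the factors is restricted, and the factors may be arbitrary perfect preimages of paracompact $\sigma$-spaces. The proof alters a random point outside countably many coordinates. Blocks of injective values turn a cover by null open sets, of any size, into one of length $\omega_1$, and randomly labelled ladders make the alterations compatible. As a consequence, $\R^\kappa$ is Borel-measure-compact exactly when $2^\kappa$ is not a union of $\kappa$ null sets, which answers a question of Fremlin.
\end{abstract}

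\section{Introduction}
A Tychonoff space is a \emph{\Marik{} space} if every finite Baire measure on it extends to a \emph{regular} Borel measure, that is, to one which is inner regular with respect to closed sets. It is \emph{quasi-\Marik{}} if every finite Baire measure has some Borel extension. The terminology refers to the theorem of \Marik{} \cite{Marik}, from 1957, that regular extensions exist on normal countably paracompact spaces. Wheeler \cite{Wheeler} and Netuka \cite{Netuka} survey the subject.

Outside that class the extension problem is delicate. Ohta and Tamano \cite{OT} answered several questions of Wheeler, in particular by constructing a countably paracompact space which is not \Marik{}. Aldaz \cite{Aldaz} and Kojman and Michalewski \cite{KM} studied extensions which need not be regular. Uncountable products form a basic class to which \Marik{}'s theorem does not apply, since $\N^{\omega_1}$ is already not normal \cite{Stone}. Ohta and Tamano proved that every product of metrizable spaces is quasi-\Marik{}. They left open whether the extension can be taken regular, even for powers of $\N$; the question is also recorded by Bogachev \cite[Section 7.14]{Bogachev}.

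A $\tau$-additive Baire measure always has a regular Borel extension. However, Moran \cite{Moran} and Kemperman and Maharam \cite{KeM} found Baire measures on $\R^{\mathfrak c}$ which are not $\tau$-additive. By results of Hechler \cite{Hechler} and Fremlin \cite{Fremlin77}, the existence of such a measure on $\R^{\omega_1}$ is independent of ZFC. Fremlin \cite[533J]{Fremlin} determined the cardinals $\kappa$ for which all Baire measures on $\R^\kappa$ are $\tau$-additive, and asked the same question for regular Borel measures \cite[533Z]{Fremlin}.

All arguments are in ZFC, and all spaces are Tychonoff. Measures are finite, nonnegative and countably additive. A \emph{charge} on a set is a finite, nonnegative, finitely additive function defined on all its subsets. By the Hahn--Banach theorem, every measure extends to a charge. The Baire $\sigma$-algebra is generated by the zero sets, and every Baire measure is inner regular with respect to them. A Borel measure is \emph{$\tau$-additive} if it is continuous along upward directed families of open sets; for Baire measures one uses families of cozero sets with cozero union. We put $\N=\{0,1,\ldots\}$, with the discrete topology. In a product of separable metrizable spaces every continuous real function depends on countably many coordinates, so the Baire and product $\sigma$-algebras coincide.

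The following known example (compare \cite{Hechler} and \cite[533J]{Fremlin}) shows what kind of measure has to be extended. We give its short proof because it is needed again in Section~\ref{sec:bmc}.

\begin{introproposition}
Let $\kappa$ be infinite, and suppose that $2^\kappa$ is a union of $\kappa$ sets which are null for the usual product measure. (This holds whenever $\kappa\ge\mathfrak c$.) Then there is a Baire probability measure on $\N^\kappa$ whose null cozero sets cover $\N^\kappa$.
\end{introproposition}
\begin{proof}
Cover $2^\kappa$ by null sets $\bigcap_nW_{a,n}$, $a<\kappa$, where each $W_{a,n}$ is a countable union of basic cylinders. Let $g_a(r)$ be the least $n$ with $r\notin W_{a,n}$, or $0$ if there is none. Take the distribution of $r\mapsto(r,(g_a(r))_{a<\kappa})$ on $2^\kappa\times\N^\kappa\cong\N^\kappa$. The cozero sets $\{(r,z):r\in W_{a,n},\ z(a)=n\}$ are null and cover the space.
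\end{proof}

Such a measure has no $\tau$-additive extension, and every compact set is contained in a null open set. Thus compact sets are of no help in the problem of Ohta and Tamano.

\begin{introproblem}
Is every product of metrizable spaces a \Marik{} space? In particular, is $\N^\kappa$ a \Marik{} space for every cardinal $\kappa$?
\end{introproblem}

We answer this affirmatively for a larger class of factors. A \emph{$\sigma$-space} is a space with a $\sigma$-discrete network. Call a space \emph{admissible} if it has a perfect map onto a paracompact $\sigma$-space. Besides metrizable spaces, this class contains all spaces with a countable network, all stratifiable spaces and all paracompact $p$-spaces; see \cite{Gruenhage}. Hence it includes Souslin spaces, CW complexes, compact spaces and locally compact groups.

\begin{theorem}\label{thm:main}
Every product of admissible spaces is a \Marik{} space. In particular, every product of metrizable spaces is a \Marik{} space.
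\end{theorem}

There are three steps. We first reduce the theorem to finding a suitable charge, for a measure which has a cover by null open cylinders. We then give each of these cylinders its own block of $\omega_1$ coordinates. A random point is kept on the coordinates lying in a countable elementary submodel $M$, and each block outside $M$ is filled with natural numbers which are distinct below $M\cap\omega_1$. No block can be injective on all of $\omega_1$. This yields an increasing open cover of length $\omega_1$ whose first $M\cap\omega_1$ members miss the altered point. Finally, we use that cover to place closed sets of large measure inside prescribed open sets.

Closed sets of injective tuples go back to Stone \cite{Stone}. \'Sliwa \cite{Sliwa} uses them as auxiliary factors which are nonempty at countable stages and empty at $\omega_1$, in order to remove closed sets from the range of a map. We use the same device to remove unwanted limit points. The new difficulty is that no fixed base point can supply the injective values. They have to vary with $M$, and yet a closed set chosen in one model must contain the points produced by all larger models. Proposition~\ref{prop:reflection} provides this compatibility.

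\paragraph{Role of the assumptions.}
Section~\ref{sec:charges} applies to every Tychonoff space. Admissibility is used in Section~\ref{sec:models}, where discrete families of zero sets allow the model to depend measurably on the point. For this reason no assumption about real-valued measurable cardinals is needed. Section~\ref{sec:tails} uses a closed copy of $\N$ in each factor. Its ladders are arbitrary, so no coherence, guessing or cardinal arithmetic is involved, and the number of factors may have any cofinality. Section~\ref{sec:cover} constructs the charge. Sections~\ref{sec:completion} and~\ref{sec:bmc} complete the proof and give applications.

\section{Elementary constructions with charges}\label{sec:charges}

In this section $X$ is any space. The first two lemmas are versions of standard extension results for lattice-regular measures (compare \cite{BS} and \cite[\S413]{Fremlin}); we prove the forms that we need.

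\begin{lemma}\label{lem:dominate}
For every charge $\lambda$ on $X$ there is a charge $\nu$ of the same total mass such that $\nu(F)\ge\lambda(F)$ for every closed $F$ and
\[
 \nu(U)=\sup\{\nu(F):F\subseteq U,\ F\text{ closed}\}
 \quad\text{for every open }U.
\]
\end{lemma}
\begin{proof}
The charges of total mass $\lambda(X)$ form a compact set in the topology of pointwise convergence. Write $\nu'\succeq\nu$ if $\nu'\ge\nu$ on closed sets. Compactness gives upper bounds for chains. By Zorn's lemma there is $\nu\succeq\lambda$ such that every $\nu'\succeq\nu$ agrees with $\nu$ on closed sets.

Fix an open set $U$ and let $a$ be the displayed supremum. Given a finite family $\mathcal F$ of closed sets, let $F_x$ be the intersection of $X$ and all members of $\mathcal F$ containing $x$. Choose $T(x)\in F_x\setminus U$ if this set is nonempty, and put $T(x)=x$ otherwise. Then $\nu(T^{-1}F)\ge\nu(F)$ for $F\in\mathcal F$. Also $T^{-1}U$ is contained in the union of the finitely many sets $F_x$ lying in $U$, so $\nu(T^{-1}U)\le a$. By compactness there is $\nu'\succeq\nu$ with $\nu'(U)\le a$. Hence $\nu(U)=\nu'(U)\le a$.
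\end{proof}

Consider the following condition on a charge $\lambda$: for every increasing open cover $(U_n)_{n\in\N}$ of $X$,
\begin{equation}\label{eq:C}
 \sup\{\lambda(F):F\text{ is closed and }F\subseteq U_n
 \text{ for some }n\}=\lambda(X).
\end{equation}

\begin{lemma}\label{lem:criterion}
If a Baire measure $\mu$ agrees on zero sets with a charge satisfying \eqref{eq:C}, then $\mu$ has a regular Borel extension.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dominate} to the charge. The resulting $\nu$ also satisfies \eqref{eq:C}. Let $\mathcal A$ consist of the sets $A$ such that, for every $\varepsilon>0$, there are a closed $F$ and an open $U$ with $F\subseteq A\subseteq U$ and $\nu(U\setminus F)<\varepsilon$. This is an algebra containing the open sets.

Suppose that $A_n\in\mathcal A$ decrease to $\varnothing$. Choose closed $F_n\subseteq A_n$ with $\sum_n\nu(A_n\setminus F_n)<\varepsilon$. The closed sets $F_0\cap\dots\cap F_n$ decrease to $\varnothing$, so their charges tend to zero by \eqref{eq:C}. Thus $\lim_n\nu(A_n)\le\varepsilon$. It follows that $\nu\res\mathcal A$ is countably additive and extends to a measure on the generated $\sigma$-algebra. For a measure, the sets with the above approximation property form a $\sigma$-algebra. We therefore obtain a regular Borel measure, again denoted by $\nu$.

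For a zero set $Z$ we have $\nu(Z)\ge\mu(Z)$. Since $X\setminus Z$ is an increasing union of zero sets, also $\nu(X\setminus Z)\ge\mu(X\setminus Z)$. The total masses are equal, so the two measures agree on zero sets and hence on Baire sets.
\end{proof}

Call a Baire measure \emph{exceptional} if there is an increasing open cover $(V_n)_{n\in\N}$ of $X$ such that every Baire subset of every $V_n$ is null.

\begin{lemma}\label{lem:decomposition}
If every exceptional Baire probability measure on $X$ has a regular Borel extension, then $X$ is a \Marik{} space.
\end{lemma}
\begin{proof}
Let $\mu$ be a Baire measure, and write $\mu_B(A)=\mu(A\cap B)$. Take a maximal disjoint family $\mathcal B$ of Baire sets $B$ of positive measure for which $\mu_B$ is exceptional. It is countable. Put $R=X\setminus\bigcup\mathcal B$.

Given an increasing open cover $(U_n)$, choose Baire sets $A_n\subseteq U_n$ of the largest possible $\mu_R$-measure, and put $B=R\setminus\bigcup_nA_n$. The cover $(U_n)$ shows that $\mu_B$ is exceptional, so $\mu(B)=0$ by maximality. Thus $\mu_R(A_0\cup\dots\cup A_n)\to\mu_R(X)$. Approximating these sets from within by zero sets, we see that any charge extending $\mu_R$ satisfies \eqref{eq:C}. By Lemma~\ref{lem:criterion}, $\mu_R$ has a regular Borel extension. So does each $\mu_B$, $B\in\mathcal B$, by assumption. Their sum is a finite regular Borel measure extending $\mu$.
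\end{proof}

\section{Discrete functions and countable models}\label{sec:models}

Let $X=\prod_{i\in I}X_i$, where each $X_i$ is nonempty and $f_i:X_i\to T_i$ is a perfect map onto a paracompact $\sigma$-space.

A family $\mathcal Z$ of nonempty zero sets is \emph{strongly discrete} if there is a discrete indexed family of cozero sets $W_Z\supseteq Z$, $Z\in\mathcal Z$. Its union is then a zero set. Indeed, take continuous functions $g_Z$ into $[0,1]$ which vanish outside $W_Z$ and equal $1$ exactly on $Z$; their sum is continuous and equals $1$ exactly on $\bigcup\mathcal Z$. Strong discreteness is preserved when members are discarded or replaced by smaller nonempty zero sets.

Taking closures gives a $\sigma$-discrete closed network in $T_i$. Every open subset of $T_i$ is therefore $F_\sigma$, so $T_i$ is perfectly normal. It is also collectionwise normal, and hence its discrete families of nonempty closed sets are strongly discrete. Let $\mathcal E_i$ consist of $X_i$ and the preimages under $f_i$ of the nonempty members of this network. Fix a decomposition $\mathcal E_i=\bigcup_{k\in\N}\mathcal E_{i,k}$ into strongly discrete families.

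A \emph{box} is a function $E$ on a finite subset of $I$ with $E(i)\in\mathcal E_i$. It determines the nonempty zero set
\[
 [E]=\{x\in X:x(i)\in E(i)\text{ for all }i\in\dom E\}.
\]
For a fixed domain, these sets form a countable union of strongly discrete families. For $x\in X$, let $C(x)=\prod_if_i^{-1}(f_i(x(i)))$, a compact set containing $x$.

\begin{lemma}\label{lem:box}
If $W\supseteq C(x)$ is open, there are a box $E$ and open sets $Q_i\subseteq T_i$ with
\[
 x\in[E]\subseteq\{z\in X:f_i(z(i))\in Q_i\text{ for all }i\in\dom E\}\subseteq W.
\]
\end{lemma}
\begin{proof}
By Wallace's theorem \cite[3.2.10]{Engelking}, a basic open set lies between the product of compact sets $C(x)$ and $W$. Let $W_i$ be its finitely many restricted sides. Since $f_i$ is closed, $Q_i=T_i\setminus f_i(X_i\setminus W_i)$ is an open neighborhood of $f_i(x(i))$. Choose a member of the network between this point and $Q_i$, and let $E(i)$ be its preimage.
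\end{proof}

A function $\tau$ with domain $X$ and arbitrary values is \emph{discrete} if $X$ is covered by countably many strongly discrete families such that $\tau$ is constant on each member of each family. Constant functions are discrete, and so is $g\circ\tau$ for any function $g$ and discrete $\tau$.

\begin{lemma}\label{lem:discrete}
Let $\tau$ be discrete, and let $a$ run through its values.
\begin{enumerate}
\item If every $\sigma_a$ is discrete, so is $x\mapsto\sigma_{\tau(x)}(x)$. In particular, a finite tuple of discrete functions is discrete.
\item If every $B_a$ is a countable union of zero sets, so is $\{x:x\in B_{\tau(x)}\}$. In particular, all preimages under $\tau$ are Baire sets.
\item For a strongly discrete family $\mathcal Z$, let $d_{\mathcal Z}(x)$ be the member containing $x$, or $\varnothing$ if there is none. Then $d_{\mathcal Z}$ is discrete.
\end{enumerate}
\end{lemma}
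\begin{proof}
Let $(\mathcal Z_j)_j$ witness discreteness of $\tau$, and let $a(Z)$ be the value of $\tau$ on $Z\in\mathcal Z_j$. For (1), let $(\mathcal Z_{a,k})_k$ be a witness for $\sigma_a$. For fixed $j,k$, the nonempty sets $Z\cap Z'$ with $Z\in\mathcal Z_j$ and $Z'\in\mathcal Z_{a(Z),k}$ form a strongly discrete family, as one sees by intersecting the corresponding cozero sets. These families are the required witness. Pairs are obtained by taking $\sigma_a(x)=(a,\sigma(x))$.

For (2), write $B_a=\bigcup_kB_{a,k}$ with zero sets $B_{a,k}$. The set in question is the union over $j,k$ of the zero sets $\bigcup_{Z\in\mathcal Z_j}(Z\cap B_{a(Z),k})$. For (3), the complement of $\bigcup\mathcal Z$ is a countable union of zero sets.
\end{proof}

\begin{lemma}\label{lem:null-cover}
Suppose that $\mu$ is an exceptional Baire probability measure on $X$. Then $\kappa=|I|$ is uncountable. There is an open cover $(O_b)_{b<\kappa}$ of $X$ such that each $O_b$ is determined by a finite set $s_b\subseteq I$ and, for every discrete $\tau$,
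\[
 \{x:\tau(x)\in\kappa\text{ and }x\in O_{\tau(x)}\}
\]
is a null Baire set.
\end{lemma}
\begin{proof}
Let $(V_n)$ show that $\mu$ is exceptional. For finite $s\subseteq I$, let $O_{s,n}$ be the union of all sets $\{z:f_i(z(i))\in Q_i\ (i\in s)\}$, with $Q_i$ open, which are contained in $V_n$. It is a union of sets $[E]$ with $\dom E=s$, hence a countable union of zero sets. In particular it is null. Every compact set $C(x)$ lies in some $V_n$, so the sets $O_{s,n}$ cover $X$ by Lemma~\ref{lem:box}. Thus $I$ is uncountable, and we may enumerate them as $(O_b)_{b<\kappa}$.

Fix $n$. Put $B_a=O_a$ if $a\in\kappa$ and $O_a\subseteq V_n$, and $B_a=\varnothing$ otherwise. By Lemma~\ref{lem:discrete}(2), $\{x:x\in B_{\tau(x)}\}$ is a Baire subset of $V_n$, so it is null. Take the union over $n$.
\end{proof}

Choose a regular cardinal $\theta$ so large that the objects fixed in this section and the next, together with their finitely iterated power sets, belong to $H(\theta)$. A \emph{model} is a countable elementary submodel of $H(\theta)$ containing these finitely many objects, an indexed family being counted as one object. We use the basic facts about such models from \cite{Dow}. For a model $N$ and $x\in X$, put
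\[
 N[x]=\{\tau(x):\tau\in N\text{ is a discrete function}\}.
\]
Clearly $N\subseteq N'$ implies $N[x]\subseteq N'[x]$. The next two lemmas are a form of the closing-off arguments used for $\Sigma$-products by Ulmer \cite{Ulmer} and Gul'ko \cite{Gulko}.

\begin{lemma}\label{lem:hull}
The set $M=N[x]$ is a model containing $N$. If $\mathcal Z\in M$ is a strongly discrete family in $X$ and $x\in Z\in\mathcal Z$, then $Z\in M$. Every box $E$ with $x\in[E]$ and $\dom E\subseteq M$ belongs to $M$.
\end{lemma}
\begin{proof}
Constant functions give $N\subseteq M$. Let $\tau\in N$ be a finite tuple of discrete functions, and let $\varphi(v,a)$ be a formula. For each value $a$ of $\tau$ choose $g(a)\in H(\theta)$ satisfying $\varphi(g(a),a)$ in $H(\theta)$, whenever this is possible, and put $g(a)=\varnothing$ otherwise. Then $\sigma=g\circ\tau$ is discrete, belongs to $H(\theta)$, and satisfies
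\[
 \forall z\in X\ \bigl(\exists v\,\varphi(v,\tau(z))\rightarrow\varphi(\sigma(z),\tau(z))\bigr).
\]
By elementarity there is such a discrete $\sigma$ in $N$. Evaluating at $x$ verifies the Tarski--Vaught test for $M$.

Suppose $\mathcal Z=\tau(x)$ with $\tau\in N$ discrete. Put $\sigma(z)=d_{\tau(z)}(z)$ if $\tau(z)$ is a strongly discrete family in $X$, and $\sigma(z)=\varnothing$ otherwise. This function belongs to $N$ and is discrete by Lemma~\ref{lem:discrete}. Hence $Z=\sigma(x)\in M$. For the last assertion, apply this to the families of cylinders over the members of $\mathcal E_{i,k}$, for $i\in\dom E$.
\end{proof}

\begin{lemma}\label{lem:invariance}
Let $M=N[x]$, and let $y\in X$ agree with $x$ on $I\cap M$. Then $x$ and $y$ belong to the same zero sets from $M$.
\end{lemma}
\begin{proof}
It suffices to show that $g(x)=g(y)$ for every continuous $g:X\to\R$ in $M$. Fix a rational $\varepsilon>0$. Call a box $E$ \emph{small} if $|g(z)-g(z')|<\varepsilon$ whenever $z,z'\in[E]$ agree on $\dom E$. Every point $z$ lies in $[E]$ for some small box $E$. To see this, cover $C(z)$ by finitely many basic open sets on which the oscillation of $g$ is less than $\varepsilon$. Apply Lemma~\ref{lem:box} to their union, and add sides $X_i$ so that the domain of the box includes all coordinates restricted by these basic sets.

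Take small boxes $E,E'$ with $x\in[E]$ and $y\in[E']$. Put $r=M\cap\dom E$, so that $E\res r\in M$. For every finite $s\subseteq I$ belonging to $M$, there is a small box $D\supseteq E\res r$ with $(\dom D\setminus r)\cap s=\varnothing$, namely $E$. By elementarity this holds for every finite $s\subseteq I$. Choose such a $D$ for $s=\dom E\cup\dom E'$, and fix $z\in[D]$.

Obtain $x',y'$ from $x,y$ by inserting the values of $z$ on $\dom D\setminus r$. Both new points lie in $[D]$, and they agree on $\dom D$. Using the small boxes $E$, $D$ and $E'$ in turn, we get
\[
 |g(x)-g(y)|\le|g(x)-g(x')|+|g(x')-g(y')|+|g(y')-g(y)|<3\varepsilon.\qedhere
\]
\end{proof}

\section{Injective blocks and reflection along ladders}\label{sec:tails}

In this section and the next, all factors are noncompact, $\mu$ is an exceptional Baire probability measure, and $(O_b,s_b)_{b<\kappa}$ is given by Lemma~\ref{lem:null-cover}. Each $X_i$ is paracompact, being a perfect preimage of a paracompact space. It is therefore not countably compact, and we identify $\N$ with a closed discrete subset of it. We also identify $I$ with $\kappa\times\omega_1$, and call $\{b\}\times\omega_1$ the \emph{block} with index $b$.

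For $b<\kappa$ and $\alpha<\omega_1$, put
\begin{align*}
 J_{b,\alpha}&=\{x\in X:\eta\mapsto x(b,\eta)\text{ is an injection of }\alpha\text{ into }\N\},\\
 G_\alpha&=\bigcup_{b<\kappa}(O_b\setminus J_{b,\alpha}).
\end{align*}
The sets $J_{b,\alpha}$ are closed, and $\bigcap_{\alpha<\omega_1}J_{b,\alpha}=\varnothing$ for each $b$. Thus $(G_\alpha)_{\alpha<\omega_1}$ is an increasing open cover of $X$. For a finite partial function $u:I\to\N$, let $[u]$ be the closed set of points extending $u$. Every sequence $\bar u=(u_\alpha)_{\alpha<\omega_1}$ of such functions gives a \emph{closed} set
\begin{equation}\label{eq:F}
 F(\bar u)=\bigcap_{\alpha<\omega_1}\bigl((X\setminus G_\alpha)\cup[u_\alpha]\bigr)
 \subseteq\bigcup_{\alpha<\omega_1}[u_\alpha].
\end{equation}

Let $S=\{\delta\le\kappa:\cf\delta=\omega_1\}$. For $\delta\in S$ fix a \emph{ladder}, that is, a strictly increasing cofinal map $c_\delta:\omega_1\to\delta$. Put $h_\delta(b)=\min\{\alpha:b<c_\delta(\alpha)\}$ for $b<\delta$. The function $h_\delta$ is nondecreasing, and
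\begin{equation}\label{eq:ladder}
 h_\delta(b)>\alpha\quad\Longleftrightarrow\quad b\ge c_\delta(\alpha).
\end{equation}
Fix injections $e_\gamma:\gamma\to\N$ for $\gamma<\omega_1$. Let $\Pi$ be the countable set of permutations of $\N$ which move finitely many points. For $\pi\in\Pi$ and $\gamma,\eta<\omega_1$, put
\[
 w_{\gamma,\pi}(\eta)=
 \begin{cases}\pi(e_\gamma(\eta)),&\eta<\gamma,\\0,&\eta\ge\gamma.\end{cases}
\]
Fix a probability on $\Pi$ giving positive mass to each point, and let $\mathsf p$ be its power on $\Pi^S$.

Let $M$ be a model and $\xi=M\cap\omega_1$, so that $I\cap M=(\kappa\cap M)\times\xi$. For $b\in\kappa\setminus M$, let $\delta_M(b)\le\kappa$ be the least ordinal in $M$ above $b$. Its cofinality is uncountable, since otherwise $M$ would contain an ordinal in $[b,\delta_M(b))$. For $t\in\Pi^S$ define the \emph{tail} $z_{M,t}:I\setminus M\to\N$ by
\begin{equation}\label{eq:tail}
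 z_{M,t}(b,\eta)=
 \begin{cases}
 0,&b\in M,\\
 w_{h_\delta(b),t(\delta)}(\eta),&b\notin M\text{ and }\delta=\delta_M(b)\in S,\\
 w_{\xi,\id}(\eta),&b\notin M\text{ and }\cf\delta_M(b)>\omega_1.
 \end{cases}
\end{equation}

A \emph{pattern} is a pair $(q,\bar u)$, where $q:S\to\Pi$ is a finite partial function and $\bar u$ is a sequence as above, with the following property. There is a finite $B\subseteq\kappa$ such that every entry $u_\alpha(b,\eta)=k$ satisfies one of the conditions
\begin{itemize}
\item[(P1)] $b\in B$, $\eta\ge\alpha$ and $k=0$;
\item[(P2)] for some $\delta\in\dom q$ we have $c_\delta(\alpha)\le b<\delta$ and $k=w_{h_\delta(b),q(\delta)}(\eta)$.
\end{itemize}
This definition does not refer to a model.

\begin{lemma}\label{lem:persistence}
Let $M$ be a model, and let $y\in X$ extend $z_{M,t}$ and lie outside $O_b$ for all $b\in\kappa\cap M$. Then $y\in F(\bar u)$ for every pattern $(q,\bar u)\in M$ with $q\subseteq t$.
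\end{lemma}
\begin{proof}
In the second case of \eqref{eq:tail} we have $c_\delta(\alpha)<b$ for all $\alpha<\xi$, so $h_\delta(b)\ge\xi$. Thus $y\in J_{b,\xi}$ for every $b\notin M$. Together with the assumption on $y$, this gives $y\notin G_\alpha$ for $\alpha\le\xi$.

Let $\alpha\ge\xi$; we show that $y\in[u_\alpha]$. We have $\dom q\subseteq M$, and by elementarity we may take $B\subseteq M$. An entry satisfying (P1) has $b\in M$ and $\eta\notin M$, so it agrees with the first case of \eqref{eq:tail}. Consider an entry satisfying (P2). Every $\gamma\in M\cap\delta$ has $h_\delta(\gamma)<\xi$, and hence $\gamma<c_\delta(\alpha)\le b$. Thus $b\notin M$ and $\delta_M(b)=\delta$. Since $q(\delta)=t(\delta)$, the entry agrees with the second case.
\end{proof}

The third case of \eqref{eq:tail} has no counterpart among the conditions on patterns. The next proposition shows that any finitely many of its values can nevertheless be reproduced on ladders.

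\begin{proposition}\label{prop:reflection}
Let $M$ be a model. For $\mathsf p$-almost every $t$ the following holds. If $\mathcal R\in M$ is a set of finite partial functions $I\to\N$, and some member of $\mathcal R$ is contained in $z_{M,t}$, then there is a pattern $(q,\bar u)\in M$ such that $q\subseteq t$ and $u_\alpha\in\mathcal R$ for all $\alpha<\omega_1$.
\end{proposition}
\begin{proof}
\emph{The null set.}
Call a sequence $(q_j)_{j\in\N}$ of finite partial functions $S\to\Pi$ \emph{uniform with root $r$} if each $q_j$ extends $r$, the sets $\dom q_j\setminus\dom r$ are pairwise disjoint, and the probability of the event $q_j\setminus r\subseteq t$ does not depend on $j$. These events are independent and have the same positive probability, so almost surely one of them occurs. As $M$ is countable, almost every $t$ has the following property: for each uniform sequence in $M$ with root $r\subseteq t$, some term $q_j$ is contained in $t$. Fix such a $t$.

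\medskip\noindent\emph{Copies of a finite piece of the tail.}
Let $\mathcal R$ be as in the statement. Write a member of $\mathcal R$ contained in $z_{M,t}$ as $(b_l,\eta_l)\mapsto k_l$, $l<m$. Put $\delta_l=\delta_M(b_l)$ when $b_l\notin M$, and divide the indices into four classes:
\begin{align*}
 L_0&=\{l:b_l\in M\},&
 L_2&=\{l\notin L_0:\cf\delta_l>\omega_1,\ \eta_l<\xi\},\\
 L_1&=\{l\notin L_0:\delta_l\in S\},&
 L_3&=\{l\notin L_0:\cf\delta_l>\omega_1,\ \eta_l\ge\xi\}.
\end{align*}
Thus $k_l=0$ for $l\in L_0\cup L_3$, and $k_l=e_\xi(\eta_l)$ for $l\in L_2$. Put
\[
 r=t\res\{\delta_l:l\in L_1\},\qquad
 \Delta=\{\delta_l:l\in L_2\cup L_3\}.
\]
Both are finite subsets of $M$ and hence elements of $M$.

Let $\beta<\omega_1$ and $\gamma\in\prod_{\delta\in\Delta}\delta$. A \emph{$(\beta,\gamma)$-copy} is a tuple $(b'_l,\eta'_l)_{l<m}$ of distinct coordinates such that the function $(b'_l,\eta'_l)\mapsto k_l$ belongs to $\mathcal R$ and
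\[
 \begin{array}{lll}
 b'_l=b_l,&\eta'_l\ge\beta&(l\in L_0),\\[2pt]
 c_{\delta_l}(\beta)\le b'_l<\delta_l,\quad&
 k_l=w_{h_{\delta_l}(b'_l),r(\delta_l)}(\eta'_l)\quad&(l\in L_1),\\[2pt]
 \gamma(\delta_l)<b'_l<\delta_l,&\eta'_l=\eta_l&(l\in L_2),\\[2pt]
 \gamma(\delta_l)<b'_l<\delta_l,&\eta'_l\ge\beta&(l\in L_3).
 \end{array}
\]
Apart from $\beta$ and $\gamma$, all parameters of this definition lie in $M$. The original tuple is a $(\beta,\gamma)$-copy whenever $\beta,\gamma\in M$. By elementarity, $(\beta,\gamma)$-copies exist for all $\beta$ and $\gamma$. For $\delta\in\Delta$, the \emph{$\delta$-indices} of a copy are the ordinals $b'_l$ with $l\in L_2\cup L_3$ and $\delta_l=\delta$.

\medskip\noindent\emph{A square array of copies.}
Fix $\gamma_0\in\prod_{\delta\in\Delta}\delta$ such that $\gamma_0(\delta)$ is at least every member of $(\Delta\cup\dom r)\cap\delta$. The intervals $(\gamma_0(\delta),\delta)$ are then pairwise disjoint and miss $\dom r$. By recursion along the lexicographic order of $\omega_1\times\omega_1$, choose a $(\beta,\gamma)$-copy $v^{\alpha,\beta}$, where $\gamma(\delta)$ is the supremum of $\gamma_0(\delta)$ and the $\delta$-indices of all earlier copies. This supremum is below $\delta$, because $\cf\delta>\omega_1$.

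Let $\delta^\alpha$ be the supremum of the $\delta$-indices in the row $(v^{\alpha,\beta})_{\beta<\omega_1}$, and let $\delta^*=\sup_\alpha\delta^\alpha$. The ordinals $\delta^\alpha$ increase strictly, each has cofinality $\omega_1$, and
\[
 \delta^*\in S\cap(\gamma_0(\delta),\delta).
\]
On $\delta^\alpha$ the function $h_{\delta^*}$ is nondecreasing and bounded by the countable ordinal $h_{\delta^*}(\delta^\alpha)$. Since $\cf\delta^\alpha=\omega_1$, it is constant on a final segment of $\delta^\alpha$. Denote that value by $g(\alpha,\delta)$. As a function of $\alpha$, it is nondecreasing and unbounded in $\omega_1$.

For each $\alpha$ choose $\beta(\alpha)\ge\alpha$ so large that, for every $\delta\in\Delta$,
\begin{equation}\label{eq:diagonal}
 \beta(\alpha)\ge g(\alpha,\delta),\qquad
 h_{\delta^*}(b)=g(\alpha,\delta)\text{ for all $\delta$-indices $b$ of }v^{\alpha,\beta(\alpha)}.
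\end{equation}

\medskip\noindent\emph{Matching the values.}
There is an uncountable $A\subseteq\omega_1$ such that, for each $l\in L_2$, we have $g(\alpha,\delta_l)>\eta_l$ for $\alpha\in A$, and the number $n_l=e_{g(\alpha,\delta_l)}(\eta_l)$ is independent of $\alpha\in A$. If $l,l'\in L_2$ and $\delta_l=\delta_{l'}$, then
\[
 n_l=n_{l'}\iff\eta_l=\eta_{l'}\iff k_l=k_{l'}.
\]
Hence there are $\pi_\delta\in\Pi$, $\delta\in\Delta$, with $\pi_{\delta_l}(n_l)=k_l$ for all $l\in L_2$. Extend $r$ to $q$ by putting $q(\delta^*)=\pi_\delta$.

For $\zeta<\omega_1$ choose $\alpha\in A$ such that $\alpha\ge\zeta$ and $g(\alpha,\delta)>\zeta$ for all $\delta\in\Delta$. Let $u_\zeta\in\mathcal R$ be the function given by the copy $v^{\alpha,\beta(\alpha)}=(b'_l,\eta'_l)_{l<m}$. We check that $(q,\bar u)$ is a pattern, with $B=\{b_l:l\in L_0\}$. Since $\beta(\alpha)\ge\zeta$, the entries from $L_0$ satisfy (P1), and those from $L_1$ satisfy (P2) with the ordinal $\delta_l$. For $l\in L_2\cup L_3$ and $\delta=\delta_l$, formulas \eqref{eq:ladder} and \eqref{eq:diagonal} give $c_{\delta^*}(\zeta)\le b'_l<\delta^*$. Moreover,
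\[
 w_{g(\alpha,\delta),\pi_\delta}(\eta'_l)=
 \begin{cases}
 \pi_\delta(n_l)=k_l,&l\in L_2,\\
 0=k_l,&l\in L_3,
 \end{cases}
\]
where the second line uses $\eta'_l\ge\beta(\alpha)\ge g(\alpha,\delta)$. So these entries satisfy (P2) with the ordinal $\delta^*$.

\medskip\noindent\emph{Return to the model.}
Repeat the construction $\omega_1$ times, each time raising $\gamma_0(\delta)$ above all the ordinals $\delta^*$ obtained earlier for that $\delta$. The resulting sets $\dom q\setminus\dom r$ are pairwise disjoint. Infinitely many repetitions have the same tuple $(\pi_\delta)_{\delta\in\Delta}$. Thus there is a sequence of patterns $(q_j,\bar u^j)_{j\in\N}$ such that all $u^j_\alpha$ belong to $\mathcal R$ and $(q_j)$ is uniform with root $r$. This includes the case $\Delta=\varnothing$, in which every $q_j$ equals $r$.

The parameters of this last assertion belong to $M$, so there is such a sequence in $M$. All its terms lie in $M$, and by the choice of $t$ one of them satisfies $q_j\subseteq t$.
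\end{proof}

\section{A construction for countable open covers}\label{sec:cover}

\begin{proposition}\label{prop:charge}
Let $\mu$ be an exceptional Baire probability measure on a product $X$ of noncompact admissible spaces. There is a charge on $X$ which agrees with $\mu$ on zero sets and satisfies \eqref{eq:C}.
\end{proposition}
\begin{proof}
\emph{The probability space.}
Let $Y=X\times\Pi^S$. Consider the sets
\begin{equation}\label{eq:events}
 \{(x,t)\in Y:x\in B,\ \tau(x)\subseteq t\},
\end{equation}
where $B$ is a Baire set and $\tau$ is a discrete function whose values are finite partial functions $S\to\Pi$. They include $Y$, and by Lemma~\ref{lem:discrete} they are closed under finite intersections. Let $\mathcal S$ be the $\sigma$-algebra that they generate. If $A$ has the form \eqref{eq:events}, its sections $A_x$ are measurable, and $x\mapsto\mathsf p(A_x)$ is Baire measurable by Lemma~\ref{lem:discrete}(2). The $\pi$--$\lambda$ theorem extends both facts to all $A\in\mathcal S$. Therefore
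\[
 \mathsf P(A)=\int_X\mathsf p(A_x)\,d\mu(x)
\]
is a probability measure on $\mathcal S$. Extend it to a charge $\bar{\mathsf P}$ on $Y$.

\medskip\noindent\emph{The charge.}
For a model $N$, define $y_N:Y\to X$ and a charge $\lambda_N$ on $X$ by
\[
 y_N(x,t)=x\res(I\cap N[x])\ \cup\ z_{N[x],t},
 \qquad\lambda_N(A)=\bar{\mathsf P}(y_N^{-1}A).
\]
The models are directed by inclusion. Let $\lambda$ be a cluster point of the net $(\lambda_N)$ in the topology of pointwise convergence. If $Z$ is a zero set and $Z\in N$, then $y_N^{-1}Z=Z\times\Pi^S$ by Lemma~\ref{lem:invariance}. Hence $\lambda(Z)=\mu(Z)$.

\medskip\noindent\emph{Certificates for a cover.}
Let $(U_n)$ be an increasing open cover of $X$, and fix a model $N_0$ containing this sequence. A \emph{certificate for $U_n$} is a triple $(E,q,\bar u)$ such that $E$ is a box, $(q,\bar u)$ is a pattern, and $[E]\cap[u_\alpha]\subseteq U_n$ for all $\alpha$. By \eqref{eq:F}, the closed set $[E]\cap F(\bar u)$ is then contained in $U_n$.

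Fix $x\in X$, put $M=N_0[x]$, and let $t$ satisfy the conclusion of Proposition~\ref{prop:reflection} for $M$. We claim that $M$ contains a certificate $(E,q,\bar u)$ for some $U_n$ with
\begin{equation}\label{eq:fits}
 x\in[E],\qquad q\subseteq t.
\end{equation}
Let $y=y_{N_0}(x,t)$. The compact set $C(y)$ lies in some $U_n$, so Lemma~\ref{lem:box} gives a box $D$ with $y\in[D]\subseteq U_n$. Let $E$ be the restriction of $D$ to $M\cap\dom D$. Then $x\in[E]$, and $E\in M$ by Lemma~\ref{lem:hull}. The set $\mathcal R=\{u:[E]\cap[u]\subseteq U_n\}$ belongs to $M$. It contains $y\res(\dom D\setminus M)$, which is a subset of $z_{M,t}$. Proposition~\ref{prop:reflection} supplies the required pattern.

\medskip\noindent\emph{Countably many closed sets.}
A \emph{labelled family} consists of a number $n$, a strongly discrete family $\mathcal Z$ in $X$, and an assignment of a certificate $(E_Z,q_Z,\bar u_Z)$ for $U_n$ to each $Z\in\mathcal Z$. Enumerate the labelled families which belong to $N_0$. With the $j$th of them associate the sets
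\[
 F_j=\bigcup_{Z\in\mathcal Z}\bigl(Z\cap[E_Z]\cap F(\bar u_Z)\bigr),
 \qquad
 A_j=\bigcup_{Z\in\mathcal Z}(Z\cap[E_Z])\times\{t:q_Z\subseteq t\}.
\]
The set $F_j$ is closed, because $\mathcal Z$ is discrete, and it lies in one member of the cover. The set $A_j$ has the form \eqref{eq:events}, by Lemma~\ref{lem:discrete}(3).

Consider a certificate for $U_n$ which lies in $N_0[x]$ and satisfies \eqref{eq:fits}. It equals $\tau(x)$ for some discrete $\tau\in N_0$. A sequence of families witnessing discreteness of $\tau$ can be found in $N_0$. Take one of them which covers $x$, keep the members on which the value of $\tau$ is a certificate for $U_n$, and label them by these values. This is a labelled family in $N_0$, and $(x,t)$ lies in the associated set $A_j$. By the preceding step, every section of $\bigcup_jA_j$ over a point $x$ therefore has $\mathsf p$-measure one. Consequently
\begin{equation}\label{eq:full}
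 \lim_{k\to\infty}\mathsf P(A_0\cup\dots\cup A_k)=1.
\end{equation}

\medskip\noindent\emph{Passage to larger models.}
Let $N\supseteq N_0$ be any model. Apply Lemma~\ref{lem:null-cover} to the countably many discrete functions in $N$. For all $x$ outside a null Baire set, we get $x\notin O_b$ for every $b\in\kappa\cap N[x]$.

Take such an $x$ and suppose that $(x,t)\in A_j$, as witnessed by $Z\in\mathcal Z$. Put $M=N[x]$ and $y=y_N(x,t)$. The labelled family belongs to $M$, so $Z$ and its certificate belong to $M$ by Lemma~\ref{lem:hull}. Lemma~\ref{lem:invariance} gives $y\in Z\cap[E_Z]$. If $b\in\kappa\cap M$, then $s_b\subseteq M$, and hence $y\notin O_b$. Lemma~\ref{lem:persistence} now gives $y\in F(\bar u_Z)$. Thus $y\in F_j$. We have proved that
\[
 \lambda_N(F_0\cup\dots\cup F_k)\ge\mathsf P(A_0\cup\dots\cup A_k)
 \qquad(N\supseteq N_0,\ k\in\N).
\]
The same inequality holds for $\lambda$. The closed set $F_0\cup\dots\cup F_k$ lies in a single $U_n$, so \eqref{eq:full} yields \eqref{eq:C}.
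\end{proof}

\section{Completion of the proof and first consequences}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the product $X$ is nonempty. By Lemma~\ref{lem:decomposition}, it is enough to extend an exceptional Baire probability measure $\mu$. A compact space carries no such measure, so some factor is noncompact. Absorb all compact factors into this one. The new factor is admissible, since projection along a compact space is perfect. Now all factors are noncompact, and Proposition~\ref{prop:charge} and Lemma~\ref{lem:criterion} give a regular Borel extension of $\mu$.
\end{proof}

The theorem strengthens Kolmogorov's extension theorem for arbitrary index sets.

\begin{corollary}\label{cor:kolmogorov}
Let $(X_i)_{i\in I}$ be Polish spaces. Every consistent family of Borel probability measures on the finite subproducts is the family of marginals of a regular Borel probability measure on $\prod_{i\in I}X_i$.
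\end{corollary}
\begin{proof}
Kolmogorov's theorem gives a measure with these marginals on the product $\sigma$-algebra, which is the Baire $\sigma$-algebra. Extend it by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let $L$ be a real vector space. Every positive definite function $\varphi$ on $L$ with $\varphi(0)=1$ which is continuous on finite-dimensional subspaces is the Fourier transform of a regular Borel probability measure on the algebraic dual of $L$ with the weak$^*$ topology.
\end{corollary}
\begin{proof}
A Hamel basis identifies the dual with a power of $\R$. Bochner's theorem gives consistent finite-dimensional marginals, to which Corollary~\ref{cor:kolmogorov} applies.
\end{proof}

\section{An application to Borel-measure-compactness}\label{sec:bmc}

A space is \emph{measure-compact} if all its Baire measures are $\tau$-additive, and \emph{Borel-measure-compact} if all its regular Borel measures are $\tau$-additive. Let $\cov\mathcal N_\kappa$ be the least number of null sets needed to cover $2^\kappa$. We use the theorem of Fremlin \cite[533J]{Fremlin} that $\R^\kappa$ is measure-compact if $\kappa<\cov\mathcal N_\kappa$. The second corollary below answers \cite[533Z]{Fremlin}.

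\begin{corollary}\label{cor:mc}
A product of admissible spaces is Borel-measure-compact if and only if it is measure-compact.
\end{corollary}
\begin{proof}
If the product $X$ is Borel-measure-compact, then by Theorem~\ref{thm:main} every Baire measure is the restriction of a $\tau$-additive Borel measure.

The converse is known and holds in every space. Let $\nu$ be a regular Borel measure whose Baire restriction is $\tau$-additive. Let $\mathcal G$ be an upward directed family of open sets, and let $F\subseteq\bigcup\mathcal G$ be closed. The cozero sets contained in $G\cup(X\setminus F)$ for some $G\in\mathcal G$ form a directed cover of $X$. Hence $\sup_{G\in\mathcal G}\nu(G)\ge\nu(F)$, and regularity finishes the proof.
\end{proof}

\begin{corollary}
For an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\R^\kappa$ is Borel-measure-compact;
\item $\N^\kappa$ is Borel-measure-compact;
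\item $\kappa<\cov\mathcal N_\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
A regular Borel measure on a closed subspace is also a regular Borel measure on the whole space, so (1) implies (2). If (3) fails, the proposition in the Introduction shows that $\N^\kappa$ is not measure-compact, and (2) fails by Corollary~\ref{cor:mc}. Finally, (3) implies (1) by Fremlin's theorem and Corollary~\ref{cor:mc}.
\end{proof}

\section{Open problems}
Every admissible space is a paracompact $\Sigma$-space in the sense of Nagami. Our proof needs the sides of boxes to be zero sets, and so it does not cover that whole class.

\begin{problem}
Is every product of paracompact $\Sigma$-spaces a \Marik{} space?
\end{problem}

Because the ladders are labelled at random, the construction does not guarantee that a two-valued measure has a two-valued extension. In the absence of measurable cardinals, products of metrizable spaces are realcompact and the next question is trivial.

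\begin{problem}
Does every two-valued Baire measure on a product of metrizable spaces have a two-valued regular Borel extension?
\end{problem}

\appendix
\section{A guide to the order of choices}
Three points about dependence may help in checking Proposition~\ref{prop:charge}.
\begin{enumerate}
\item The null cover, the ladders and the charge $\lambda$ are fixed before the cover $(U_n)$. The sets $F_j$ and $A_j$ depend on $(U_n)$ and $N_0$, but not on the larger model $N$.
\item Two kinds of null sets occur. The one in $\Pi^S$ depends on $N_0[x]$, and it is discarded section by section to prove \eqref{eq:full}. The one in $X$ depends on $N$, and it is discarded before the limit over models is taken. No uncountable union of null sets is assumed to be null.
\item The maps $y_N$ are not claimed to be measurable. They only transport the charge $\bar{\mathsf P}$. Countable additivity is used for the sets $A_j\in\mathcal S$, and it is recovered on $X$ by Lemma~\ref{lem:criterion}.
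\end{enumerate}

\end{document}
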